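\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ctl}{\mathrm{CTL}^*}
\newcommand{\ctlp}{\mathrm{CTL}^*_{lp}}
\newcommand{\mctl}{\mathrm{mCTL}^*}
\newcommand{\Un}{\mathbin{\mathsf{U}}}
\newcommand{\Si}{\mathbin{\mathsf{S}}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\All}{\mathsf{A}}
\newcommand{\Nx}{\mathsf{X}}
\newcommand{\Ev}{\mathsf{F}}
\newcommand{\On}{\mathsf{O}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\none}{\mathrm{none}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\oa}{\overline{a}}
\newcommand{\ob}{\overline{b}}
\newcommand{\oc}{\overline{c}}

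\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Removing the linear past from $\ctl$ costs\\ exactly two exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper determines the cost of removing past operators from branching-time specifications. It has been known since 1995 that adding a linear past to $\ctl$ does not increase its expressive power. However, the known translations are non-elementary, while the known lower bound is a single exponential. We show that the cost is $2^{2^{\Theta(n)}}$, and that the same holds for the memoryful logic $\mctl$. The lower bound rests on a link between class size and description length. A $\ctl$-formula partitions a family of unary models, and its correctness forces each class to consist of complements of minimal vertex covers of one graph. The classes are therefore small, and the formula is long. For the upper bound, we sort the positions of a path into classes indexed by tuples, and describe the classes by recursion along the coordinatewise order. We also show that the cost drops to one exponential when past operators apply only to properties of nodes.
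\end{abstract}

\section{Introduction}

This paper asks how much longer a property of computation trees becomes when it must be written without reference to the past. The logic $\ctlp$ extends the branching-time logic $\ctl$ with the operator Since, which looks back along the unique path from the root to the current node. The subscript stands for \emph{linear past}. Laroussinie and Schnoebelen \cite{LS95} and Kupferman and Pnueli (see \cite{KPV12}) showed that every $\ctlp$-formula $\varphi$ defines the same class of trees as some $\ctl$-formula. The \emph{description complexity} $C(\varphi)$ is the least size of such a $\ctl$-formula. We write $f(n)$ for the maximum of $C(\varphi)$ over the formulas of size at most $n$.

The known translations apply Gabbay's separation theorem \cite{Gab89} once for each level of nested path quantifiers, and they give no elementary bound on $f$; see \cite{Boz08}. The best lower bound we know of is a single exponential, which holds already in linear time \cite{LMS02,Mar03}. The same gap was left by Kupferman and Vardi \cite{KV06} for their memoryful logic $\mctl$. We close the gap for both logics by proving that
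\[ f(n)=2^{2^{\Theta(n)}}. \]
More precisely, we obtain the following results.
\begin{itemize}
\item There are $\ctlp$-formulas of size $O(n)$, with three path quantifiers and one past operator, such that every equivalent $\ctl$-formula has at least $\frac25\cdot 2^{2^n}$ distinct subformulas that begin with a path quantifier.
\item Every $\ctlp$-formula with $n$ distinct subformulas has an equivalent $\ctl$-formula whose syntax tree has $2^{2^{O(n)}}$ nodes.
\item If no future operator occurs inside a past operator without a path quantifier in between, then the cost is between $2^{\Omega(n)}$ and $2^{O(n^4)}$.
\end{itemize}
Thus the answer is the same whether or not repeated subformulas may be shared. As a by-product, model checking for $\ctlp$ is in EXPSPACE. Bozzelli \cite{Boz08} placed this problem between EXPSPACE and 2EXPTIME, and the corresponding bound for $\mctl$ is given in \cite{KV06}.

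Our lower bound draws on the work of Jaakkola, Kuusisto and Vilander \cite{JKV23} on graded universal modal logic. They connect the sizes of classes of unary models to the lengths of formulas. Their lower bounds compare a model with its slight modifications and express the task of a formula as a covering problem in a graph. They then show that the coordinatewise order on tuples of truncated counts governs both class size and description complexity. We adapt the idea of their lower bounds, although we need none of their theorems. Covers and one-point modifications bound the class sizes in our lower bound. A coordinatewise order on tuples, which is monotone with respect to inclusion of classes, drives our upper bound and resembles their order.

Several other ingredients come from earlier work. The short formula that compares the propositional types of two positions is a standard device; see \cite{EVW02,LMS02}. Lower bounds for branching-time formulas go back to Wilke \cite{Wil99} and to Adler and Immerman \cite{AI03}, whose target logic is CTL. The plan of first separating each path formula and then removing the past is that of \cite{LS95,KPV12}. We separate in a form that controls both the number of subformulas and the height of the result. The published bounds that we know of are too weak for this purpose, so we prove the required statement in full. For background on separation see \cite{HR05}, and for singly exponential bounds on fragments see \cite{AGG26}. Our view of temporal subformulas as a cascade of set-reset devices, with formulas indexed by configurations, follows Boker, Lehtinen and Sickert \cite{BLS22}. Their formulas have length exponential in the number of configurations, which would cost us an additional exponential.

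Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:monotone} develops the tools for a single path. Section~\ref{sec:upper} applies them to trees and collects the results. Section~\ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

We consider the formulas generated by the grammar
\[
\varphi ::= \top \mid p \mid \neg\varphi \mid \varphi\land\varphi \mid \varphi\lor\varphi \mid \varphi\Un\varphi \mid \varphi\Si\varphi \mid \Ex\varphi,
\]
where $p$ ranges over an infinite set of proposition symbols. We use the abbreviations $\bot:=\neg\top$, $\Nx\varphi:=\bot\Un\varphi$, $\Ev\varphi:=\top\Un\varphi$, $\On\varphi:=\top\Si\varphi$ and $\All\varphi:=\neg\Ex\neg\varphi$, as well as $\leftrightarrow$. We speak of $\Un$-formulas, $\Si$-formulas and $\Ex$-formulas according to the outermost operator. The first two kinds are called \textbf{temporal}.

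A \textbf{tree} has a root, each of its nodes has at least one child, and each node is labelled with a set of proposition symbols. A \textbf{branch} is an infinite path $\pi=\pi_0\pi_1\cdots$ from the root. We let $\pi,i\vDash p$ if $p$ is in the label of $\pi_i$. The connectives have their usual meaning, and
\begin{itemize}
\item $\pi,i\vDash\alpha\Un\beta$ if for some $k>i$ we have $\pi,k\vDash\beta$, and $\pi,j\vDash\alpha$ whenever $i<j<k$;
\item $\pi,i\vDash\alpha\Si\beta$ if for some $k<i$ we have $\pi,k\vDash\beta$, and $\pi,j\vDash\alpha$ whenever $k<j<i$;
\item $\pi,i\vDash\Ex\theta$ if $\pi',i\vDash\theta$ for some branch $\pi'$ with $\pi'_i=\pi_i$.
\end{itemize}

A \textbf{state formula} is a Boolean combination of $\top$, proposition symbols and $\Ex$-formulas. Its truth depends only on the node $\pi_i$. The logic $\ctlp$ consists of all state formulas, and $\ctl$ of those without $\Si$. The truth of a $\ctl$-formula at a node depends only on the subtree rooted at that node. Two state formulas are \textbf{equivalent} if they agree at the root of every tree.

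The \textbf{size} $\size(\varphi)$ is the number of nodes in the syntax tree of $\varphi$, and the \textbf{height} $\hgt(\varphi)$ is the height of that tree. We write $\sub(\varphi)$ for the number of distinct subformulas. Note that
\[ \hgt(\varphi)<\sub(\varphi)\leq\size(\varphi)<2^{\hgt(\varphi)+1}. \]
Long conjunctions and disjunctions are always arranged as balanced binary trees.

Our $\Un$ and $\Si$ are strict. Passing to or from the syntax with reflexive Until and Since, Next and Yesterday changes $\sub$ and $\hgt$ by at most a constant factor and adds no $\Ex$-subformulas. Our upper bounds estimate the height of the output in terms of $\sub$ of the input. Our lower bounds count $\Ex$-subformulas, and the hard formulas have linear size in both syntaxes. Hence the results hold for either choice.

A formula without $\Ex$ is \textbf{linear}. Linear formulas are also interpreted, by the same clauses, at the positions of a \textbf{word}, which is a nonempty interval of $\mathbb{Z}$ labelled with sets of proposition symbols. A linear formula is \textbf{separated} if it has no $\Si$ in the scope of a $\Un$ and no $\Un$ in the scope of an $\Si$.

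\section{Description complexity without the past}\label{sec:lower}

This section proves the lower bound. We let a $\ctl$-formula partition the subsets of a large set, and we show that every class of the partition has to be small.

Fix $n\geq1$. Let $I$ be the set of all functions $g:\{0,1\}^n\to\{0,1\}$, and let $M:=|I|=2^{2^n}$. We identify the elements of $\{0,1\}^{n+1}$ with the truth assignments to $p_0,\dots,p_n$ and call them \textbf{types}. The graph $\Gamma(g)$ of a function $g\in I$ is then a set of $2^n$ types, and $\Gamma(g)\subseteq\Gamma(h)$ holds only if $g=h$. We use three more symbols $\mathit{up}$, $\mathit{fork}$ and $\mathit{down}$, and build trees in three stages. Labels that are not specified are empty.
\begin{itemize}
\item For $g\in I$, the root of $\LL_g$ has one child for each type in $\Gamma(g)$. This child is labelled with the type and with $\mathit{down}$, and it is followed by an infinite chain.
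\item For nonempty $K\subseteq I$, the immediate subtrees of the root of $\BB_K$ are the trees $\LL_g$ with $g\in K$.
\item Let $h\in I$ and let $\KK$ be a nonempty family of nonempty subsets of $I$. The tree $\TT(h,\KK)$ begins with a chain called its \textbf{stem}. The stem consists of the root, then $2^n$ nodes labelled with $\mathit{up}$ that carry the types of $\Gamma(h)$ in lexicographic order, and then one node labelled with $\mathit{fork}$. The immediate subtrees of this last node are the trees $\BB_K$ with $K\in\KK$.
\end{itemize}
The hard formula, of size $O(n)$, is
\[
\varphi_n:=\Ex\Ev\big(\mathit{fork}\land\Nx\,\All\Nx\,\Ex\neg\On\mu\big),
\quad\text{where}\quad
\mu:=\mathit{up}\land\bigwedge_{i=0}^{n}\big(p_i\leftrightarrow\Ev(\mathit{down}\land p_i)\big).
\]

\begin{lemma}\label{lem:truth}
The root of $\TT(h,\KK)$ satisfies $\varphi_n$ if and only if $h\notin K$ for some $K\in\KK$.
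\end{lemma}
\begin{proof}
Every branch has exactly one $\mathit{down}$-node, and $\mu$ holds on the branch precisely at the $\mathit{up}$-nodes that have the same type as this node. Hence $\Ex\neg\On\mu$ holds at the root of a copy of $\LL_g$ iff $\Gamma(g)\not\subseteq\Gamma(h)$, that is, iff $g\neq h$. So $\All\Nx\,\Ex\neg\On\mu$ holds at the root of $\BB_K$ iff $h\notin K$. The formula $\varphi_n$ states that this happens at some child of the $\mathit{fork}$-node.
\end{proof}

Now let $\psi$ be a $\ctl$-formula that agrees with $\varphi_n$ at the roots of all the trees $\TT(h,\KK)$. List its distinct $\Ex$-subformulas as $\Ex\theta_1,\dots,\Ex\theta_s$, with subformulas listed before the formulas that contain them. For nonempty $K,K'\subseteq I$, write $K\equiv_\psi K'$ if the roots of $\BB_K$ and $\BB_{K'}$ agree on all of these $s$ formulas. This equivalence relation has at most $2^s$ classes.

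With each class $\CC$ we associate an undirected graph $\mathcal{G}(\CC)$ on the vertex set $I$. Distinct vertices $g$ and $h$ are adjacent if no member of $\CC$ contains both. A \textbf{cover} is a set of vertices that meets every edge, and it is \textbf{minimal} if none of its proper subsets is a cover.

\begin{lemma}\label{lem:cover}
If $\CC$ is a class of $\equiv_\psi$ and $K\in\CC$, then $I\setminus K$ is a minimal cover of $\mathcal{G}(\CC)$.
\end{lemma}
\begin{proof}
No edge has both ends in $K$, so $I\setminus K$ is a cover. Suppose that it is not minimal. Then there is $h\notin K$ such that $K\cup\{h\}$ contains no edge. For every $g\in K$ we can therefore choose $K_g\in\CC$ with $g,h\in K_g$. Put
\[
\KK:=\{K_g\mid g\in K\},\qquad \TT^-:=\TT(h,\KK),\qquad \TT^+:=\TT(h,\KK\cup\{K\}).
\]
By Lemma~\ref{lem:truth}, $\varphi_n$ fails at the root of $\TT^-$ and holds at the root of $\TT^+$. We regard $\TT^+$ as $\TT^-$ with the subtree $\BB_K$ added.

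We show by induction on $j$ that the two trees agree on $\Ex\theta_j$ at every node of the stem. Let the \emph{trace} of a branch be the sequence that records, for each of its nodes, the label and the truth values of $\Ex\theta_1,\dots,\Ex\theta_{j-1}$. The truth of $\theta_j$ at a given position of a branch is determined by the trace. As every branch runs through the entire stem, it suffices to show that the two trees have the same set of traces.

A branch of $\TT^-$ has the same trace in both trees. On the stem this is the induction hypothesis, and below the stem the subtrees are identical. Any other branch $\pi$ of $\TT^+$ passes through the root of $\BB_K$ into a copy of $\LL_g$ with $g\in K$. Since $g\in K_g$, there is a branch $\pi'$ of $\TT^-$ that passes through the root of $\BB_{K_g}$ into a copy of $\LL_g$ and then continues as $\pi$ does. The traces of $\pi$ and $\pi'$ agree on the stem by the induction hypothesis. They agree at the next node because $K\equiv_\psi K_g$, and afterwards because the subtrees are isomorphic. This completes the induction.

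Consequently $\psi$ has the same truth value at the roots of $\TT^-$ and $\TT^+$, a contradiction.
\end{proof}

Minimal covers are the complements of maximal independent sets, and their number is bounded by a classical result.

\begin{proposition}[Moon and Moser \cite{MM65}]\label{prop:mm}
A graph with $M$ vertices has at most $3^{M/3}$ minimal covers.
\end{proposition}

Together these statements turn a bound on class size into a bound on formula length.

\begin{theorem}\label{thm:lower}
Every $\ctl$-formula equivalent to $\varphi_n$ has at least $\frac25\cdot2^{2^n}$ distinct $\Ex$-subformulas.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cover} and Proposition~\ref{prop:mm}, each class of $\equiv_\psi$ has at most $3^{M/3}$ members. Hence $2^M-1\leq2^s\cdot3^{M/3}$. Since $M\geq4$, we get
\[
s\geq\log_2(2^M-1)-\tfrac{M}{3}\log_23\geq M-0.1-0.53M\geq\tfrac25M.\qedhere
\]
\end{proof}

In the terminology of \cite{JKV23}, the sets $K$ are models of one proposition symbol over the domain $I$. Each class of $\equiv_\psi$ has Boltzmann entropy at most $0.53M$, so the partition has Shannon entropy at least $\frac25M$. Each $\Ex$-subformula supplies at most one bit of it.

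\begin{remark}\label{rem:variants}
Our trees are unwindings of finite Kripke structures, so the theorem holds over those as well. Of the formulas $\theta_j$ we used only that their truth is determined by the trace from the current node onwards. The bound thus survives the addition of arbitrary future path modalities, such as those defined by automata. Finally, the labels of the stems and the shape of the trees $\LL_g$ enter the proof only through Lemma~\ref{lem:truth}. This gives two variants.
\begin{enumerate}
\item[(a)] Spell out each type with one symbol $p$ along a chain of $n+1$ nodes, put $\mathit{up}$ or $\mathit{down}$ only on the first of them, and replace $p_i$ by $\Nx^ip$ in $\mu$. Then four proposition symbols suffice, and the hard formula has size $O(n^2)$ and $O(n)$ distinct subformulas.
\item[(b)] Let $I$ be the set of types. Give the stem of $\TT(h,\KK)$ a single $\mathit{up}$-node, of type $h$, and let $\LL_g$ be an infinite chain whose root has type $g$. Then Lemma~\ref{lem:truth} holds for
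\[
\varphi'_n:=\Ex\Ev\Big(\mathit{fork}\land\Nx\,\All\Nx\,\neg\bigwedge_{i=0}^n\big(p_i\leftrightarrow\On(\mathit{up}\land p_i)\big)\Big),
\]
and therefore $C(\varphi'_n)\geq\frac25\cdot2^{n+1}$.
\end{enumerate}
\end{remark}

\section{A monotone connection on words}\label{sec:monotone}

We now prepare the upper bound by working on a single word. Throughout the section, $\theta$ is a linear formula and $r_1,\dots,r_t$ are its distinct temporal subformulas, with subformulas listed first. Thus $r_j$ is $\alpha_j\Si\beta_j$ or $\alpha_j\Un\beta_j$, where $\alpha_j$ and $\beta_j$ are Boolean combinations of proposition symbols and $r_1,\dots,r_{j-1}$. Put $\delta_j:=\neg\alpha_j\lor\beta_j$.

With respect to $r_j$, a position \textbf{sees} the strictly earlier positions if $r_j$ is an $\Si$-formula, and the strictly later ones if $r_j$ is a $\Un$-formula. Directly from the semantics,
\begin{equation}\label{eq:nearest}
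\text{$r_j$ holds at $y$}\iff\text{$y$ sees a $\delta_j$-position and the nearest one satisfies $\beta_j$.}
\end{equation}
We will classify the positions of an interval by how many $\delta_j$-positions they see within their current class, counted up to the threshold one.

\subsection{Windows}

Fix a word with set of positions $T$. All intervals below are taken within $T$ and may be empty. A \textbf{point} of level $\ell\leq t$ is a pair $(y,v)$ with $y\in T$ and $v\in\{0,1\}^\ell$. We think of $v$ as proposed truth values for $r_1,\dots,r_\ell$. If $\gamma$ is a Boolean combination of proposition symbols and $r_1,\dots,r_\ell$, then $\gamma[v]$ is the propositional formula obtained by replacing each maximal temporal subformula $r_i$ by $\top$ or $\bot$ according to $v_i$. The point $(y,v)$ is a \textbf{$\gamma$-point} if $\gamma[v]$ holds at $y$.

A \textbf{strip} of level $\ell$ is a set of points of level $\ell$ that has exactly one point for each position of some interval, and no others. Intervals are identified with strips of level $0$. At a level $\ell<t$ we always write $j:=\ell+1$, and seeing refers to $r_j$.

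Let $V$ be a strip of level $\ell<t$. A point of $V$ is \textbf{decided in $V$} if it sees a $\delta_j$-point of $V$. Its \textbf{verdict} is then $1$ if the nearest such point is a $\beta_j$-point, and $0$ otherwise. Define
\begin{align*}
V{*}&:=\{(y,ve)\mid (y,v)\text{ is decided in $V$ with verdict }e\},\\
Vc&:=\{(y,vc)\mid (y,v)\in V\text{ is not decided in }V\}\qquad\text{for }c\in\{0,1\},\\
V{\circ}&:=V{*}\cup V0.
\end{align*}
The decided points form a final segment of $V$ if $r_j$ is an $\Si$-formula, and an initial segment otherwise. So all four sets are strips of level $\ell+1$.

For an interval $J$ and $\oa\in\{0,1,*,\circ\}^\ell$, let $J\oa$ be the result of applying these operations from left to right. By \eqref{eq:nearest} and induction, the strip $T{\circ}^t$ gives each position the true values of $r_1,\dots,r_t$. A \textbf{tuple} is an element $\ob$ of $\{0,1,*\}^\ell$, and $J\ob$ is then a \textbf{window} of $J$. A star in $\ob$ marks a value that is computed within $J$, while $0$ and $1$ mark values that are assumed.

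The \textbf{rank} of a tuple is its number of stars. We write $\ob\preceq\oa$ if for every $i$ either $b_i=a_i$ or $a_i\in\{*,\circ\}$. On tuples this is a partial order, and a strictly smaller tuple has strictly smaller rank. We also use the lexicographic order $\lhd$ on tuples of the same length, in which the $i$th coordinate is ordered as $0,1,*$ if $r_i$ is an $\Si$-formula and as $*,0,1$ otherwise.

\subsection{Combinatorics of windows}

We first compare one operation on a strip with one operation on a part of it. Let $V'\subseteq V$ be strips of level $\ell<t$ with $V'\neq\emptyset$. All points of $V'$ see the same set $P$ of points of $V\setminus V'$. The \textbf{input} of $V'$ in $V$ is $\none$ if $P$ has no $\delta_j$-point. Otherwise it is $1$ or $0$, according to whether or not the $\delta_j$-point of $P$ nearest to $V'$ is a $\beta_j$-point.

Let $a\in\{0,1,*,\circ\}$, $b\in\{0,1,*\}$ and $e\in\{0,1,\none\}$. The triple $(a,b,e)$ is \textbf{matching} if
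\begin{itemize}
\item $a\in\{*,\circ\}$, and $b=*$ or $b=e$; or
\item $e=\none$, and $(a,b)$ is one of $(0,0)$, $(1,1)$ and $(\circ,0)$.
\end{itemize}

\begin{lemma}\label{lem:step}
Let $e$ be the input of $V'$ in $V$. If $(a,b,e)$ is matching, then $V'b\subseteq Va$, and otherwise $V'b\cap Va=\emptyset$. Moreover, every point of $Va$ whose position occurs in $V'$ belongs to one of $V'0$, $V'1$ and $V'{*}$.
\end{lemma}
\begin{proof}
The positions of $V'$ form an interval, so a point decided in $V'$ is decided in $V$ with the same verdict. Hence $V'{*}$ is contained in $V{*}$ and $V{\circ}$ and is disjoint from $V0$ and $V1$. This also gives the last claim, as both extensions of a point undecided in $V'$ lie in $V'0\cup V'1$.

A point undecided in $V'$ is undecided in $V$ if $e=\none$, and otherwise it is decided in $V$ with verdict $e$. Its extension by $b\in\{0,1\}$ therefore lies in $Va$ exactly when $(a,b,e)$ is matching.
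\end{proof}

The next lemma is the monotone connection. When an interval shrinks, its windows can only split, and their tuples can only decrease.

\begin{lemma}\label{lem:monotone}
Let $J'\subseteq J$ be intervals, let $\oa\in\{0,1,*,\circ\}^\ell$, and let $\ob$ and $\oc$ be tuples of length $\ell$.
\begin{enumerate}
\item If $J'\ob$ and $J\oa$ have a common point, then $J'\ob\subseteq J\oa$ and $\ob\preceq\oa$.
\item Every point of $J\oa$ whose position is in $J'$ belongs to a window of $J'$.
\item If $J'\ob$ and $J'\oc$ are nonempty subsets of $J\oa$ and $\ob\lhd\oc$, then $J'\ob$ lies entirely before $J'\oc$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove claims 1 and 2 together by induction on $\ell$, the case $\ell=0$ being trivial. Suppose that $J'\ob b$ and $J\oa a$ have a common point. Deleting its last bit gives a common point of $V':=J'\ob$ and $V:=J\oa$, so $V'\subseteq V$ and $\ob\preceq\oa$. By Lemma~\ref{lem:step} the triple $(a,b,e)$ is matching. Hence $V'b\subseteq Va$, and $b=a$ unless $a\in\{*,\circ\}$. For claim 2, take a point of $J\oa a$ with position in $J'$ and delete its last bit. The result lies in a window $V'$ of $J'$, and $V'\subseteq J\oa$ by claim 1. Now apply the last part of Lemma~\ref{lem:step}.

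For claim 3, let $i$ be the first coordinate with $b_i\neq c_i$, and let $V':=J'b_1\cdots b_{i-1}$. Both $V'b_i$ and $V'c_i$ meet the strip $Ja_1\cdots a_i$, so by claim 1 both are contained in it. They cannot be $V'0$ and $V'1$, which have different points at the same positions. Thus one of them is $V'{*}$. It comes after the other one if $r_i$ is an $\Si$-formula and before it otherwise, as prescribed by $\lhd$. Finally, the positions of $J'\ob$ and $J'\oc$ are among those of $V'b_i$ and $V'c_i$, respectively.
\end{proof}

\subsection{Describing windows}

Only two properties of a strip $V$ of level $\ell<t$ will matter. It has the property $\Hit$ if it contains a $\delta_j$-point. It has the property $\Win$ if it contains a $\beta_j$-point that is seen by no $\delta_j$-point of $V$. In both cases we call the point a \textbf{witness}. With $P$ as in the previous subsection, the input is $\none$ iff $P$ lacks $\Hit$, and it is $1$ iff $P$ has $\Win$.

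We evaluate formulas at a position $z$ and consider three \textbf{splittings} of an interval $J$ into consecutive parts $J_1,J_2,\dots$:
\[
[z,\infty)=\{z\}\cup(z,\infty),\qquad
(-\infty,z]=(-\infty,z)\cup\{z\},
\]
\[
T=(-\infty,z)\cup\{z\}\cup(z,\infty).
\]
Fix one of them. A \textbf{piece} of level $\ell$ is a pair $u=(i,\ob)$, where $\ob$ is a tuple of length $\ell$. It denotes the window $[u]:=J_i\ob$. We write $ub$ for $(i,\ob b)$, and $u\preceq\oa$ if $\ob\preceq\oa$. Pieces of the same level are ordered first by $i$ and then by $\lhd$. A piece sees the strictly earlier pieces if $r_j$ is an $\Si$-formula, and the strictly later ones otherwise. Lemma~\ref{lem:monotone} gives the following fact.
\begin{quote}
$(\dagger)$ The strip $J\oa$ is the disjoint union of the nonempty windows $[u]$ contained in it. These windows occur in the order of their pieces, and their pieces satisfy $u\preceq\oa$.
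\end{quote}

We will construct formulas $\Hit_u$ and $\Win_u$ that hold at $z$ iff $[u]$ has the property in question. We will also construct formulas $\In(\oa,u)$ that are \textbf{reliable}: whenever $[u]\neq\emptyset$, the formula holds at $z$ iff $[u]\subseteq J\oa$. None of these formulas depends on the word or on $z$. A window with $\Hit$ or $\Win$ is nonempty, so $\In(\oa,u)\land\Hit_u$ and $\In(\oa,u)\land\Win_u$ always have their intended meaning.

Two cases are immediate. At level $0$ we let $\In$ be $\top$. The window $\{z\}\ob$ is empty if $\ob$ contains a star, and then its formulas $\Hit$ and $\Win$ are $\bot$. Otherwise it is $\{(z,\ob)\}$, and the formulas are $\delta_j[\ob]$ and $\beta_j[\ob]$.

Suppose that all formulas of level $\ell<t$ are available. With $u',u''$ ranging over the pieces of level $\ell$, let
\begin{align*}
H(\oa,u)&:=\bigvee_{u\text{ sees }u'}\big(\In(\oa,u')\land\Hit_{u'}\big),\\
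W(\oa,u)&:=\bigvee_{u\text{ sees }u'}\Big(\In(\oa,u')\land\Win_{u'}\land\bigwedge_{\substack{u\text{ sees }u''\\ u''\text{ sees }u'}}\neg\big(\In(\oa,u'')\land\Hit_{u''}\big)\Big).
\end{align*}
Put $\eta_{\none}:=\neg H(\oa,u)$, $\eta_1:=W(\oa,u)$ and $\eta_0:=H(\oa,u)\land\neg W(\oa,u)$, and define
\[
\In(\oa a,ub):=\In(\oa,u)\land\bigvee\{\eta_e\mid(a,b,e)\text{ is matching}\}.
\]

\begin{lemma}\label{lem:in}
If the formulas of level $\ell$ are correct, then $\In(\oa a,ub)$ is reliable.
\end{lemma}
\begin{proof}
Assume $[ub]\neq\emptyset$, so that also $[u]\neq\emptyset$. If $[u]\not\subseteq J\oa$, then $\In(\oa,u)$ is false. In this case $[u]$ is disjoint from $J\oa$ by Lemma~\ref{lem:monotone}, and hence $[ub]\not\subseteq J\oa a$.

Suppose then that $[u]\subseteq J\oa$. By $(\dagger)$, the set $P$ of points of $J\oa\setminus[u]$ seen from $[u]$ is the union of the windows $[u']\subseteq J\oa$ such that $u$ sees $u'$. Thus $H(\oa,u)$ says that $P$ has $\Hit$. A point is a witness for $\Win$ in $P$ iff it is one in its own window $[u']$ and no window of $P$ between $[u']$ and $[u]$ has $\Hit$. Thus $W(\oa,u)$ says that $P$ has $\Win$. So $\eta_e$ holds iff $e$ is the input of $[u]$ in $J\oa$, and Lemma~\ref{lem:step} gives the claim.
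\end{proof}

It remains to describe the windows of $(z,\infty)$ and $(-\infty,z)$. Consider the first splitting, so that the piece $(2,\ob)$ denotes $(z,\infty)\ob$. Suppose that its formulas $\In$ of level $\ell<t$ are available. For a tuple $\ob$ and a piece $u$ of level $\ell$, let
\begin{align*}
\lambda^{\Hit}(\ob,u)&:=\In(\ob,u),\\
\lambda^{\Win}(\ob,u)&:=\In(\ob,u)\land\bigwedge_{u'\text{ sees }u}\neg\big(\In(\ob,u')\land\Hit_{u'}\big).
\end{align*}
For $Q\in\{\Hit,\Win\}$ we define
\begin{equation}\label{eq:until}
Q_{(2,\ob)}:=\lambda^Q\big(\ob,(2,\ob)\big)\ \Un\bigvee_{u\preceq\ob,\ u\neq(2,\ob)}\big(\lambda^Q(\ob,u)\land Q_u\big).
\end{equation}
Each piece in the disjunction either belongs to the part $\{z\}$ or has a tuple of smaller rank than $\ob$. So the definition is not circular: we first define all the formulas $\Hit$ by increasing rank, and then all the formulas $\Win$ by increasing rank.

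\begin{lemma}\label{lem:until}
If the formulas $\In$ of level $\ell$ are reliable, then $Q_{(2,\ob)}$ holds at $z$ iff $(z,\infty)\ob$ has the property $Q$.
\end{lemma}
\begin{proof}
We use induction in the order of definition. Apply $(\dagger)$ to the first splitting at a position $y$. It shows that a point is a witness for $Q$ in $[y,\infty)\ob$ iff it is a witness for $Q$ in $[u]$ for some piece $u\preceq\ob$ such that $\lambda^Q(\ob,u)$ holds at $y$. We use this equivalence in both directions.

Suppose that \eqref{eq:until} holds at $z$, with its right argument true at $y>z$ and its left argument true in between. Then $[y,\infty)\ob=(y-1,\infty)\ob$ has $Q$. Applying the equivalence with $u=(2,\ob)$ at the positions $y-1,\dots,z+1$ in turn, we find that $(z,\infty)\ob$ has $Q$.

Conversely, let $x$ be a witness for $Q$ in $(z,\infty)\ob$, and start from $y=z+1$. The equivalence provides a piece $u\preceq\ob$ such that $x$ is a witness in $[u]$ and $\lambda^Q(\ob,u)$ holds at $y$. If $u\neq(2,\ob)$, then the right argument of \eqref{eq:until} holds at $y$ and we stop. Otherwise the left argument holds at $y$, and $x$ is a witness in $[y+1,\infty)\ob$, so we continue with $y+1$. We stop at the latest when $y$ is the position of $x$. Hence \eqref{eq:until} holds at $z$.
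\end{proof}

We can now assemble the form of separation that the next section needs.

\begin{proposition}\label{prop:sep}
Let $\theta$ be a linear formula with $t$ distinct temporal subformulas. There is a separated formula $\theta'$ that agrees with $\theta$ at every position of every word and satisfies
\[
\sub(\theta')\leq2^{O(t)}\cdot\sub(\theta)\qquad\text{and}\qquad\hgt(\theta')\leq\hgt(\theta)+O(t^3).
\]
\end{proposition}
\begin{proof}
We may assume $t\geq1$. Using Lemmas~\ref{lem:until} and~\ref{lem:in} alternately on the first splitting, we obtain the formulas $\Hit$ and $\Win$ for the windows of $(z,\infty)$ at all levels below $t$. They contain no $\Si$. The whole setting is symmetric under reversing time and exchanging $\Un$ with $\Si$. Hence the second splitting yields formulas without $\Un$ for the windows of $(-\infty,z)$. Now Lemma~\ref{lem:in} gives reliable formulas $\In$ for the third splitting, and these are Boolean combinations of the above formulas and proposition symbols. Using them, let
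\[
\theta':=\bigvee_{v\in\{0,1\}^t}\big(\In(\circ^t,(2,v))\land\theta[v]\big).
\]
This formula is separated. The piece $(2,v)$ denotes $\{(z,v)\}$, which is contained in $T{\circ}^t$ iff $v$ lists the true values of $r_1,\dots,r_t$ at $z$. So $\theta'$ agrees with $\theta$.

The construction uses $2^{O(t)}$ formulas of the form $\gamma[v]$. Each has $O(\sub(\theta))$ distinct subformulas and height at most $\hgt(\theta)+O(1)$. It also introduces $2^{O(t)}$ formulas named $\In$, $H$, $W$, $\lambda$, $\Hit$ or $\Win$. Each of these is built from earlier ones with $2^{O(t)}$ new operators, arranged to height $O(t)$. This gives the first bound. Since ranks are at most $t$, a chain of definitions in which each refers to the next has $O(t)$ members on each level, and so $O(t^2)$ members in all. This gives the second bound.
\end{proof}

\section{The two costs of removing the past}\label{sec:upper}

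We return to trees. Call a formula \textbf{tame} if within each of its $\Si$-subformulas, every $\Un$ is in the scope of an $\Ex$ that also lies within this subformula. For example, $\varphi'_n$ is tame and $\varphi_n$ is not. Two branches through a node share everything up to that node. So the truth of an $\Si$-subformula of a tame formula at $\pi,i$ depends only on the node $\pi_i$.

Our translation has two steps, and each of them uses one of the two bounds of Proposition~\ref{prop:sep}.

\begin{lemma}\label{lem:tame}
Every $\ctlp$-formula $\varphi$ with $\sub(\varphi)=n$ is equivalent to a tame formula with $2^{O(n)}$ distinct subformulas.
\end{lemma}
\begin{proof}
We translate the $\Ex$-subformulas of $\varphi$ from the inside out. Given $\Ex\theta$, regard $\theta$ as a linear formula by treating its maximal $\Ex$-subformulas as proposition symbols, and let $\theta'$ be as in Proposition~\ref{prop:sep}. The translation of $\Ex\theta$ is $\Ex\theta'$ with these symbols replaced by their translations. By induction it is tame and agrees with $\Ex\theta$ at all nodes.

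Proposition~\ref{prop:sep} is applied at most $n$ times, always to a part of the original formula. Each application contributes $2^{O(n)}$ subformulas, and these contributions add up.
\end{proof}

\begin{lemma}\label{lem:remove}
Every tame $\ctlp$-formula $\varphi$ with $\sub(\varphi)=m$ is equivalent to a $\ctl$-formula of height $O(m^4)$, and hence of size $2^{O(m^4)}$.
\end{lemma}
\begin{proof}
For an $\Ex$-subformula $\psi$ of $\varphi$, let $R(\psi)$ be the set of all $\Si$-subformulas of $\psi$, including those under further path quantifiers. By tameness, each node gives these formulas definite truth values. We call this element of $\{0,1\}^{R(\psi)}$ the \emph{actual} assignment at the node. For every $q\in\{0,1\}^{R(\psi)}$ we construct a $\ctl$-formula $\psi^q$ that agrees with $\psi$ at all nodes where $q$ is actual.

Fix $\psi=\Ex\theta$ and $q$. Assume that the formulas $\chi^{q'}$ have been constructed for all $\Ex$-subformulas $\chi$ of $\theta$, and treat them for now as proposition symbols. For each subformula $\gamma$ of $\theta$ we define a linear formula $\widehat{\gamma}$. The map fixes $\top$ and the proposition symbols, and it commutes with the connectives and with $\Un$. For $r=\alpha\Si\beta$, let
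\[
\widehat{r}:=\begin{cases}
\widehat{\alpha}\Si\widehat{\beta}&\text{if }q(r)=0,\\
(\widehat{\alpha}\Si\widehat{\beta})\lor\neg\On\neg\widehat{\alpha}&\text{if }q(r)=1.
\end{cases}
\]
For an $\Ex$-formula $\chi$, let
\[
\widehat{\chi}:=\bigvee_{q'\in\{0,1\}^{R(\chi)}}\Big(\chi^{q'}\land\bigwedge_{q'(r)=1}\widehat{r}\land\bigwedge_{q'(r)=0}\neg\widehat{r}\Big).
\]

Let $\pi$ be a branch such that $q$ is actual at $\pi_i$. Let $w$ be the word with positions $i,i+1,\dots$ that records the truth values of the proposition symbols, including the formulas $\chi^{q'}$, at $\pi_i,\pi_{i+1},\dots$. We claim that
\[
\pi,k\vDash\gamma\iff w,k\vDash\widehat{\gamma}\qquad\text{for all }k\geq i.
\]
The proof is by induction on $\gamma$, and two cases need comment. The formula $r=\alpha\Si\beta$ holds at $k$ by virtue of a $\beta$-position before $i$ iff $q(r)=1$ and $\alpha$ holds at $i,\dots,k-1$. This is the disjunct $\neg\On\neg\widehat{\alpha}$, while $\widehat{\alpha}\Si\widehat{\beta}$ accounts for the $\beta$-positions from $i$ onwards. In $\widehat{\chi}$, the conditions on the formulas $\widehat{r}$ select exactly the assignment $q'$ that is actual at $\pi_k$, and for this assignment $\chi^{q'}$ agrees with $\chi$ at $\pi_k$.

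The linear formula $\widehat{\theta}$ has at most $2m$ distinct temporal subformulas. Its height is $O(m^2)$, since the recursion has depth at most $m$ and each clause adds $O(m)$. Separate $\widehat{\theta}$ by Proposition~\ref{prop:sep}, and replace the maximal $\Si$-subformulas of the result by $\bot$. This does not change the truth value at the first position of $w$. We get a formula $\theta^q$ without $\Si$ and of height $O(m^3)$ above the symbols $\chi^{q'}$. If $q$ is actual at a node, then $\theta^q$ agrees with $\theta$ at that node on every branch through it. So we may take $\psi^q:=\Ex\theta^q$.

Path quantifiers are nested to depth at most $m$, so each $\psi^q$ has height $O(m^4)$. At the root all $\Si$-formulas are false. It thus suffices to replace each maximal $\Ex$-subformula $\psi$ of $\varphi$ by $\psi^q$, where $q$ is constantly $0$.
\end{proof}

The upper and lower bounds combine into our main result.

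\begin{theorem}\label{thm:main}
Let $f(n)$ be the maximum of $C(\varphi)$ over the $\ctlp$-formulas of size at most $n$.
\begin{itemize}
\item We have $f(n)=2^{2^{\Theta(n)}}$. This remains true if the input, the output or both are measured by the number of distinct subformulas.
\item The maximum over tame formulas is at least $2^{\Omega(n)}$ and at most $2^{O(n^4)}$.
\end{itemize}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:tame}, followed by Lemma~\ref{lem:remove} with $m=2^{O(n)}$, gives a $\ctl$-formula of size $2^{2^{O(n)}}$. Theorem~\ref{thm:lower} gives the matching lower bound. The second claim follows from Lemma~\ref{lem:remove} and Remark~\ref{rem:variants}(b).
\end{proof}

The logic $\mctl$ of \cite{KV06} has no $\Si$. Instead, $\Ex\theta$ holds at a node $x$ if some branch through $x$ satisfies $\theta$ \emph{at the root}. A special symbol $\mathit{present}$ is true exactly at the node where the innermost enclosing path quantifier is evaluated.

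\begin{corollary}
The worst-case size of the shortest $\ctl$-formula equivalent to an $\mctl$-formula of size $n$ is $2^{2^{\Theta(n)}}$.
\end{corollary}
\begin{proof}
The $\mctl$-formula $\Ex\Ev\big(\mathit{fork}\land\Nx\,\All\Ev(\mathit{present}\land\Nx\,\Ex\neg\Ev\mu)\big)$ satisfies Lemma~\ref{lem:truth}, by the same proof. This gives the lower bound.

For the upper bound we modify the proof of Lemma~\ref{lem:tame}. Given $\Ex\theta$, let $\rho:=\theta\land\neg\On\top$. Then $\rho\lor\On\rho$ says at any position that $\theta$ holds at the root. Separate this formula, treating $\mathit{present}$ as an ordinary symbol. In a separated formula, everything in the scope of a temporal operator is evaluated away from the current position. We can therefore replace $\mathit{present}$ by $\bot$ in the scope of temporal operators and by $\top$ elsewhere. As before, we obtain a tame formula with $2^{O(n)}$ distinct subformulas, and Lemma~\ref{lem:remove} applies.
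\end{proof}

The first step of the translation also has an algorithmic use. The model checking problem asks whether a formula holds at the root of the unwinding of a given finite Kripke structure. For $\ctlp$ it is EXPSPACE-hard \cite{Boz08}.

\begin{corollary}
Model checking for $\ctlp$ is \textup{EXPSPACE}-complete.
\end{corollary}
\begin{proof}
The construction of Lemma~\ref{lem:tame} is explicit. With subformulas shared, it produces in time $2^{O(n)}$ a tame formula with $m=2^{O(n)}$ subformulas. Let the structure have $N$ states. By the proof of Lemma~\ref{lem:remove}, the truth of a subformula $\psi=\Ex\theta$ at a node depends only on its \emph{configuration}, which consists of the state and the actual assignment to $R(\psi)$.

A formula $r=\alpha\Si\beta$ holds at the children of a node iff $\beta\lor(\alpha\land r)$ holds at the node. By tameness, $\alpha$ and $\beta$ are Boolean combinations of proposition symbols, $\Si$-formulas and $\Ex$-formulas. So the successors of a configuration can be computed by recursive calls for proper $\Ex$-subformulas of $\psi$. Treating the same three kinds of formulas as atoms, $\theta$ is a linear formula without $\Si$. It has a B\"uchi automaton whose states have $O(m)$ bits and whose transitions can be checked in space polynomial in $m$ \cite{VW94}.

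Thus $\psi$ holds at a configuration iff an accepting cycle is reachable from it in the product of the configuration graph and the automaton. The vertices of the product have $O(m+\log N)$ bits. By Savitch's theorem the test takes space polynomial in $m+\log N$, apart from the recursive calls. The recursion has depth at most $m$, so exponential space suffices.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that a linear past, or memoryful path quantification, makes $\ctl$ exactly doubly exponentially more succinct. The two exponentials have different sources. One pays for past operators that inspect the future of the chosen branch. The other pays for carrying information about the past across path quantifiers. The lower bound shows that the two costs compound, and it does so by bounding the sizes of the classes that a correct formula can leave undivided.

For tame formulas, the exponent is known only to lie between linear and quartic. It also remains open whether the bound $2^{2^{\Omega(n)}}$ holds over a fixed vocabulary when $n$ is the size of the syntax tree, as Remark~\ref{rem:variants}(a) gives only $2^{2^{\Omega(\sqrt n)}}$ in that setting. Finally, one may ask whether the cover argument extends to logics that quantify over strategies instead of branches.

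\end{document}
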